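\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jx}{\langle x\rangle}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]

\title[A short proof of the Joye--Marx theorem]{A short proof of the Joye--Marx theorem on exponentially small intermode transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider autonomous linear systems of PDE's in $1+1$ dimensions, with analytic coefficients and real modes that display avoided crossings. Joye and Marx determined, in the semiclassical limit and for large times, the exponentially small wave that passes from one mode to another. We give a short and self-contained proof of their theorem, which includes the multilevel Landau--Zener formula on which it rests. The main device is a family of complex paths, given by one explicit formula, along which the damping of the unwanted components dominates the coupling at every point. The argument also reaches the endpoint exponents in both error terms.
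\end{abstract}

\maketitle

\section{Introduction}

A wave of short wavelength travelling through a slowly varying medium splits into modes that hardly interact. If the medium is analytic and the modes are real and distinct, the amplitude transferred between two of them is exponentially small in the semiclassical parameter $\eps$. Its computation goes back to Landau, Zener \cite{Z} and Dykhne \cite{Dy}. For ordinary differential equations, rigorous results can be found in \cite{Fe}, \cite{JKP}, \cite{J94}, \cite{MN}, \cite{J97}, among others.

For time-dependent wave packets, the transferred wave was determined by Hagedorn and Joye \cite{HJ} in a Born--Oppenheimer model. Joye and Marx \cite{JM} then treated general systems
\begin{equation}\label{pde}
\sum_{l=0}^m\sum_{s=0}^r A_{ls}(x,\delta)(i\eps\partial_x)^l(i\eps\partial_t)^s\,\phi(x,t,\eps)=0,\qquad x\in\R,
\end{equation}
where the $A_{ls}$ are $d\times d$ matrices and a small fixed parameter $\delta>0$ opens the crossings that the modes have at $\delta=0$. Later papers study above-barrier reflection \cite{BJT}, tunnelling \cite{GHJ}, and the history of the transition \cite{BGT}. We know of no other proof of the main result of \cite{JM}, which is Theorem 6.1 there and here.

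Informally, that result reads as follows. Send in, along the mode $j$, a wave packet whose energy is concentrated at the scale $\sqrt\eps$. The pattern of crossings singles out another mode $n=\pi(j)$. For large times of the appropriate sign, the component along that mode is close in $L^2(\R)$ to a multiple of
\[
e^{-\alpha(E^*)/\eps}\int e^{-i(kx+tE_n^+(k))/\eps}\,e^{-\Lambda(k)/\eps}\,dk .
\]
Here $E_n^+$ is the dispersion relation at $x=+\infty$. The rate $\alpha(E^*)>0$ and the quadratic polynomial $\Lambda$ are computed from the energy density and from a complex action integral.

The known proof has three steps. We keep them, and shorten each one.

The first and hardest step is the asymptotic formula for an element of the stationary scattering matrix. In \cite{JM} and \cite{HJ} it is taken from \cite{J97}, and its uniformity in the energy is obtained by inspecting the proof. It requires a dissipative domain, whose construction is the main technical part of \cite{J97}. We write the dissipative paths down. If $g_l$ is the difference of the modes $j$ and $l$ at $\delta=0$, and if $n>j$, they are the curves $x+iy(x)$ with
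\[
y'=\mu\,\frac{g_l(x)}{1+x^2}\,y ,
\]
where $\mu$ is a large constant. Along them the $l$-th component is damped at a rate at least of order $\eps^{-1}(1+x^2)^{-1}$, whereas the coupling is $O((1+x^2)^{-1})$. The required $O(\eps)$ estimate follows by taking absolute values in the integral equation. All crossings and all energies are treated at once, and neither Stokes lines nor the position of the complex degeneracies play any role.

The second step replaces the exact wave by a free one. In \cite{JM} it uses bounds from \cite{HJ}, uniform in $\eps$, on the energy derivatives of the BKW coefficients and on their convergence at infinity. We treat $|x|\le v|t|$ and $|x|\ge v|t|$ separately, for a small $v$. Then it is enough to bound $\eps\partial_E$ of the coefficients, which is immediate.

The third step is Laplace's method in $L^2$. One pointwise inequality replaces the cut-off used in \cite{HJ}, \cite{JM}.

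The general scheme is not ours. The superposition of stationary solutions, the integration by parts in the energy and the use of Plancherel's formula come from \cite{HJ}, \cite{JM}. The monodromy identity comes from \cite{JKP}, \cite{J97}. From \cite{J97} we also take the use of a different path for each component, the unknowns $u_l$ with their supremum norm, and the idea of perturbing from $\delta=0$. The positivity of $g'+\mu g^2$ for large $\mu$, which lies behind our paths, is a device familiar from Carleman estimates. No result of these papers is used: we only assume basic facts on linear ODE's and the analyticity of simple eigenvalues.

Section \ref{s:hyp} lists the hypotheses. Sections \ref{s:stat} and \ref{s:bkw} deal with the stationary solutions, on the real axis and in the complex plane. Time-dependent solutions are introduced in Section \ref{s:time}, and the theorem is stated in Section \ref{s:main}. The postponed proofs make up Section \ref{s:tech}.

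\section{Hypotheses on the system}\label{s:hyp}

Let $\Delta\subset\R$ be a compact interval of energies with non-empty interior. Put $N=md$, $\rho_Y=\{|\im z|<Y\}$, $\jx=(1+x^2)^{1/2}$ and $w(x)=\jx^{-2}$. The symbol of \eqref{pde} is
\[
R(x,E,k,\delta)=\sum_{l=0}^m B_l(x,E,\delta)k^l,\qquad B_l=\sum_{s=0}^r A_{ls}E^s .
\]
We assume the following, for some $Y,d_0,\nu>0$.

\begin{description}
\item[(H1)] The $A_{ls}$ are continuous on $\rho_Y\times[0,d_0]$ and analytic in $z$.
\item[(H2)] $A_{ls}(z,\delta)=A_{ls}(\pm\infty,\delta)+O(|\re z|^{-2-\nu})$ as $\re z\to\pm\infty$, uniformly in $\im z$ and $\delta$.
\item[(H3)] For $x\in[-\infty,\infty]$, $E\in\Delta$ and $\delta\in[0,d_0]$, the polynomial $k\mapsto\det R$ has degree $N$ and real roots, called the modes. They are simple if $\delta>0$ or $x=\pm\infty$. For $\delta>0$ they are labelled $k_1(x,E)<\dots<k_N(x,E)$. For $\delta=0$ they are given by functions $k_l^0(z,E)$, continuous on $\rho_Y\times\Delta$, analytic in $z$, and labelled in increasing order near $x=-\infty$.
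\item[(AC)] If $l<q$, then $\partial_x(k_l^0-k_q^0)>0$ at every real zero of $k_l^0-k_q^0$. At each energy, a given mode $k_l^0$ crosses only modes of larger index, or only modes of smaller index.
\end{description}

\noindent{\bf Remark:} These are the hypotheses of \cite{JM}, where in addition $\nu>1/2$ and more smoothness in $\delta$ is required. We have spelled out that the degree is $N$ at $x=\pm\infty$ too. This is implicit in \cite[Section 8.3]{JM}, where the matrix $H$ below is taken to satisfy (H2).

\medskip

By (H3), $\det B_m\ne0$ on $[-\infty,\infty]\times\Delta\times[0,d_0]$. Let $H(z,E,\delta)$ be the companion matrix acting on $(\C^d)^m$,
\[
H(v_0,\dots,v_{m-1})=\Big(v_1,\dots,v_{m-1},-B_m^{-1}\sum_{l<m}B_lv_l\Big).
\]
Its characteristic polynomial is $\det R/\det B_m$, and its eigenvectors have the form $(\varphi,k\varphi,\dots,k^{m-1}\varphi)$ with $\varphi\in\ker R$. We decrease $Y$ once and for all. Then, by compactness and Cauchy's estimates, $H$ and its derivatives in $(z,E)$ are bounded on $\rho_Y\times\Delta\times[0,d_0]$, satisfy (H2) uniformly, and converge uniformly as $\delta\to0$. By the identity theorem, the $k_l^0$ are the eigenvalues of $H(z,E,0)$ throughout $\rho_Y$.

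A simple eigenvalue of a matrix and its eigenprojector are locally analytic functions of the entries, by the Riesz formula \cite[Chapter II]{Ka}. Their derivatives are thus bounded on any bounded set of matrices with uniformly separated eigenvalues. Consequently, on a set of $(z,E,\delta)$ where the eigenvalues of $H$ are uniformly separated, each eigenvalue or eigenprojector $f$ satisfies, uniformly,
\begin{equation}\label{pert}
\partial f=O(1),\qquad \partial\big(f-f(\pm\infty)\big)=O(|x|^{-2-\nu})\quad\text{as } x=\re z\to\pm\infty .
\end{equation}
Here $\partial$ is any derivative in $(z,E)$, of order zero or more. We fix $L>0$ so large that the eigenvalues are uniformly separated for $|\re z|\ge L$, $E\in\Delta$ and $\delta\in[0,d_0]$. For fixed $\delta>0$ they are also uniformly separated on $\R\times\Delta$.

Let $\pi(l)$ be the rank of $k_l^0(x,E)$, in increasing order, for $x\ge L$. By continuity it does not depend on $(x,E)$. Throughout the paper we fix an index $j$ with $\pi(j)\neq j$, and set
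\[
n=\pi(j),\qquad \sigma=\operatorname{sign}(n-j),\qquad g_l=k_j^0-k_l^0 .
\]
By (AC), $k_j^0$ crosses only modes of larger index if $\sigma=1$, and only modes of smaller index if $\sigma=-1$. In both cases,
\begin{equation}\label{sign}
\sigma g_l'>0\quad\text{at every real zero of } g_l,\qquad l\ne j .
\end{equation}

Constants may depend on $\delta$ unless we say otherwise. They never depend on $x$, $t$, $E\in\Delta$ or $\eps\in(0,1]$, unless a subscript indicates it.

\section{Stationary solutions}\label{s:stat}

Fix $\delta>0$. The function $e^{-itE/\eps}\psi(x)$ solves \eqref{pde} if and only if the vector $\Psi=(\psi,i\eps\partial_x\psi,\dots,(i\eps\partial_x)^{m-1}\psi)$ solves
\begin{equation}\label{ode}
i\eps\Psi'=H\Psi .
\end{equation}
Let $\Pi_l$ be the eigenprojector of $H$ for $k_l$. Following Kato \cite{Ka}, we define $W(x,E)$ by
\begin{equation}\label{kato}
W'=KW,\qquad K=\sum_l\Pi_l'\Pi_l ,
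\end{equation}
where the $l$-th column of $W(0,E)$ is an eigenvector for $k_l(0,E)$, smooth in $E$. Differentiating the products $\Pi_l\Pi_q$ gives $\Pi_l'=[K,\Pi_l]$ and $\Pi_lK\Pi_l=0$. Hence $W^{-1}\Pi_lW$ is constant, and the columns $\Phi_l$ of $W$ satisfy $H\Phi_l=k_l\Phi_l$ and $\Pi_l\Phi_l'=0$. The first block $\varphi_l\in\C^d$ of $\Phi_l$ is the canonical polarization vector of \cite{JM}. We write
\begin{equation}\label{expand}
\Psi=\sum_l c_l\,e^{-i\Theta_l/\eps}\,\Phi_l,\qquad \Theta_l(x,E)=\int_0^xk_l(s,E)\,ds .
\end{equation}
Then \eqref{ode} becomes
\begin{equation}\label{ceq}
c'=Mc,\qquad M_{lq}=a_{lq}\,e^{i(\Theta_l-\Theta_q)/\eps},\qquad a=-W^{-1}KW,\qquad a_{ll}=0 .
\end{equation}
We consider the solution with
\begin{equation}\label{init}
c_j(-\infty)=1,\qquad c_l(-\infty)=0\quad (l\ne j).
\end{equation}
A superscript $\pm$ denotes the limit at $x=\pm\infty$.

\begin{Le}\label{l:real}
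Problem \eqref{ceq}, \eqref{init} has a unique solution. The limits $W^\pm$ and $c^\pm$ exist and are $C^1$ in $E$, and:
\begin{enumerate}
\item $W$, $\partial_EW$, $c$ and $\eps\partial_Ec$ are $O(1)$ for $x\in[-\infty,\infty]$;
\item $W-W^\pm$ and $c-c^\pm$ are $O(\jx^{-1})$ for $\pm x\ge0$;
\item $c_n^+=O(\eps)$.
\end{enumerate}
\end{Le}

The proof is in Section \ref{p:real}.

\section{BKW analysis along explicit paths}\label{s:bkw}

\subsection{A pointwise inequality}
For $0<y_1<y_0<Y$, consider the simply connected set
\[
U=\{x+i\sigma y\ ;\ 0\le y\le y_0,\ \text{and } y\ge y_1\text{ if } |x|<L\}.
\]
It joins the real half-lines $x\le-L$ and $x\ge L$, and avoids the crossings. The next lemma contains all the geometry we need.

\begin{Le}\label{l:geo}
There are $\mu>0$ and $y_0\in(0,Y)$ with the following property. For each $y_1\in(0,y_0)$ there are $b,\delta_0>0$ such that, uniformly in $E\in\Delta$ and $0<\delta<\delta_0$:
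\begin{enumerate}
\item The eigenvalues of $H$ are uniformly separated on $U$. They are analytic functions $\tilde k_l$, which tend uniformly to $k_l^0$ as $\delta\to0$. One has $\tilde k_l=k_l$ on $(-\infty,-L]$ and $\tilde k_l=k_{\pi(l)}$ on $[L,\infty)$.
\item For $l\ne j$, $x\in\R$ and $y_1\le y\le y_0$,
\begin{equation}\label{key}
\im\Big[(\tilde k_j-\tilde k_l)(x+i\sigma y)\,\big(1+i\mu y\,w(x)g_l(x)\big)\Big]\ \ge\ b\,w(x).
\end{equation}
\end{enumerate}
\end{Le}

The proof, a first order Taylor expansion, is in Section \ref{p:geo}.

\subsection{The paths}
Let $\Gamma=\mu\max_l\sup_{\R\times\Delta}|g_l|$. We choose $\eta=y_0e^{-4\Gamma}$ and $y_1=y_0e^{-8\Gamma}$, and define
\[
D=\Big\{x+i\sigma y\ ;\ y>0,\ \ |\log(y/\eta)|\le\Gamma\int_x^\infty w\Big\}.
\]
This is a funnel around the line $y=\eta$ which widens towards the left. Since $\int_\R w<4$, it lies in the band $y_1\le y\le y_0$. For $z_0=x_0+i\sigma h\in D$ and any index $l$, we set
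\begin{equation}\label{path}
\gamma_l(x)=x+i\sigma y(x),\qquad y(x)=h\exp\Big(\sigma\mu\int_{x_0}^x wg_l\Big),\qquad x\le x_0 .
\end{equation}
This path ends at $z_0$, and it stays in $D$ because $|(\log y)'|\le\Gamma w$. Its velocity $\gamma_l'=1+i\mu ywg_l$ is bounded, and is the second factor in \eqref{key}. Therefore
\begin{equation}\label{damp}
\Big|\exp\Big(\frac i\eps\int_{\gamma_l(x)}^{z_0}(\tilde k_j-\tilde k_l)\,dz\Big)\Big|\le\exp\Big(-\frac b\eps\int_x^{x_0}w\Big),\qquad l\ne j .
\end{equation}

\subsection{The transition amplitude}
Fix $\delta\in(0,\delta_0)$. We continue the objects of Section \ref{s:stat} analytically from $(-\infty,-L]$ to $U$, and mark them with a tilde. This is possible because \eqref{ode} and \eqref{kato} are linear equations with analytic coefficients near $U$. The identities \eqref{expand} and \eqref{ceq} persist. Neither $\Psi$ nor $K$ needs a tilde: the first is analytic in all of $\rho_Y$, and the second does not depend on the labelling.

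Let $\zeta$ be the loop that follows the real axis from $0$ to $-L$, goes from $-L$ to $L$ inside $U$, and returns to $0$ along the real axis. Continuing $k_j$ along it, we put
\[
S(E)=-\int_\zeta k_j(z,E)\,dz .
\]
On $[L,\infty)$ we have $\tilde k_j=k_n$, and both $\tilde\Phi_j$ and $\Phi_n$ are eigenvectors for $k_n$ that solve $\Phi'=K\Phi$. Thus
\begin{equation}\label{mono}
\tilde\Theta_j=\Theta_n-S(E),\qquad \tilde\Phi_j=e^{-i\theta(E)}\Phi_n\qquad\text{on }[L,\infty),
\end{equation}
where the second relation defines the geometric factor $e^{-i\theta(E)}\ne0$, with $\theta(E)\in\C$. Both $S$ and $e^{-i\theta}$ are smooth in $E$, since the eigenvalues are simple along $\zeta$.

\begin{Th}[Joye \cite{J97}]\label{t:stat}
Assume {\rm(H1)--(H3)} and {\rm(AC)}, and let $0<\delta<\delta_0$. Then $\im S>0$ on $\Delta$ and, as $\eps\to0$, uniformly in $E\in\Delta$,
\[
c_n^+(E,\eps)=e^{-i\theta(E)}\,e^{iS(E)/\eps}\,\big(1+O(\eps)\big).
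\]
\end{Th}

\begin{proof}
By \eqref{pert}, and because the limits of the modes are real, $K$ and $\im\tilde k_l$ are $O(w(\re z))$ on $U$. Any point of $U$ is reached from $-L$ by at most one horizontal and two vertical segments in $U$. So $\im\tilde\Theta_l$ is bounded. By Gronwall's lemma $\tilde W$ and $\tilde W^{-1}$ are bounded too, whence $\tilde a=O(w)$.

For fixed $\eps$ it follows that $\tilde M=O_\eps(w)$, so that $\tilde c=O_\eps(1)$ and $\tilde c\,'=O_\eps(w)$ on $U$. Integrating along vertical segments, we see that $\tilde c(z)$ has limits $\tilde c^{\,\pm}$ as $\re z\to\pm\infty$, independent of $\im z$ and uniform in it. We have $\tilde c^{\,-}=c^-$. Comparing the two expansions of $\Psi$ on $[L,\infty)$ by means of \eqref{mono}, we get
\begin{equation}\label{compare}
c_n^+=e^{-i\theta}e^{iS/\eps}\,\tilde c_j^{\,+}.
\end{equation}

Put $u_l=e^{i(\tilde\Theta_j-\tilde\Theta_l)/\eps}\tilde c_l$. By the above, the numbers
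\[
X=\sup_D|u_j-1|,\qquad Z=\max_{l\ne j}\,\sup_D|u_l|
\]
are finite. For $z_0\in D$, integrate the $l$-th equation of \eqref{ceq} along $\gamma_l$:
\[
u_l(z_0)=c_l^-+\int_{\gamma_l}\exp\Big(\frac i\eps\int_z^{z_0}(\tilde k_j-\tilde k_l)\Big)\sum_{q\ne l}\tilde a_{lq}(z)u_q(z)\,dz .
\]
For $l=j$ this gives $X\le CZ$. For $l\ne j$ it gives, by \eqref{damp},
\[
|u_l(z_0)|\le C(1+X+Z)\int_{-\infty}^{x_0}w(x)\exp\Big(-\frac b\eps\int_x^{x_0}w\Big)dx\le\frac{C\eps}{b}(1+X+Z).
\]
Hence $X+Z\le C'\eps(1+X+Z)$, and so $X=O(\eps)$ for small $\eps$. Since $u_j=\tilde c_j$, we obtain $\tilde c_j^{\,+}=1+O(\eps)$ by going to $+\infty$ along the line $y=\eta$. With \eqref{compare}, this is the stated formula. Finally $\im S>0$, because $c_n^+\to0$ by Lemma \ref{l:real}(3).
\end{proof}

\section{Time-dependent solutions}\label{s:time}

We superpose the stationary solutions with an energy density
\[
Q(E,\eps)=P(E,\eps)\,e^{-G(E)/\eps}\,e^{-iJ(E)/\eps},\qquad E\in\Delta,
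\]
subject to the conditions of \cite{JM}:
\begin{description}
\item[(C1)] $G\in C^3(\Delta)$ is non-negative and has a single zero $E_0$. This zero is interior to $\Delta$, and $G''(E_0)>0$.
\item[(C2)] $J\in C^3(\Delta)$ is real-valued.
\item[(C3)] $P(\cdot,\eps)\in C^1(\Delta)$, and $P$, $\partial_EP$ are bounded uniformly in $\eps$.
\end{description}
The function $G$ does not depend on $\delta$. The first block of \eqref{expand} yields the exact solution $\phi=\sum_l\phi_l$ of \eqref{pde}, where
\begin{equation}\label{phil}
\phi_l(x,t,\eps)=\int_\Delta Q(E,\eps)\,c_l(x,E,\eps)\,\varphi_l(x,E)\,e^{-i(tE+\Theta_l(x,E))/\eps}\,dE .
\end{equation}
By \eqref{pert}, the function $\omega(E)=\int_0^\infty(k_n-k_n^+)\,dx$ is smooth, and
\begin{equation}\label{phase}
\Theta_n=xk_n^++\omega+O(\jx^{-1}),\qquad x\ge0 .
\end{equation}
We compare $\phi_n$ with the free wave
\begin{equation}\label{free}
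\phi_n^{\rm free}(x,t,\eps)=\int_\Delta Q\,c_n^+\,\varphi_n^+\,e^{-i\omega/\eps}\,e^{-i(tE+xk_n^+(E))/\eps}\,dE ,
\end{equation}
under a condition on its group velocity $-1/\partial_Ek_n^+$:
\begin{description}
\item[(GV)] $\partial_Ek_n^+$ does not vanish on $\Delta$.
\end{description}

\begin{Pro}\label{p:scat}
Assume {\rm(H1)--(H3)}, {\rm(C1)--(C3)} and {\rm(GV)}, and fix $\delta>0$. For all $x\in\R$ and $0<\eps\le1$,
\begin{align*}
|\phi_n-\phi_n^{\rm free}|&\le C\,(|t|+|x|)^{-1}&&\text{if }\ t\,\partial_Ek_n^+<0,\\
|\phi_n|&\le C\,(|t|+|x|)^{-1}&&\text{if }\ t\,\partial_Ek_n^+>0 .
\end{align*}
\end{Pro}

The proof is in Section \ref{p:time}.

\section{Asymptotics of the transition wave}\label{s:main}

Let $E_n^+$ be the inverse function of $k_n^+$. It is defined on the interval $k_n^+(\Delta)$, whose characteristic function we denote by $\chi$. We use the unitary Fourier transform
\[
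(\mathcal F_\eps f)(x)=(2\pi\eps)^{-1/2}\int_\R f(k)e^{-ikx/\eps}\,dk
\]
and the real functions
\[
\alpha=G+\im S,\qquad \kappa=J-\re S+\omega .
\]

\begin{Th}[Joye and Marx \cite{JM}]\label{t:main}
Assume {\rm(H1)--(H3)}, {\rm(AC)}, {\rm(GV)} and {\rm(C1)--(C3)}. Let $n=\pi(j)\ne j$, and let $\phi$ be the solution defined by \eqref{init} and \eqref{phil}. There is $\delta_0>0$ such that the following holds for each $\delta\in(0,\delta_0)$.

The function $\alpha$ attains its minimum on $\Delta$ at a single point $E^*$. This point is interior, $\alpha(E^*)>0$ and $\alpha''(E^*)>0$. Put $k^*=k_n^+(E^*)$ and
\begin{gather*}
\Lambda(k)=\frac{\lambda_2}{2}(k-k^*)^2+i\lambda_1(k-k^*),\qquad
\lambda_1=\partial_kE_n^+(k^*)\,\kappa'(E^*),\\
\lambda_2=[\partial_kE_n^+(k^*)]^2\big(\alpha''(E^*)+i\kappa''(E^*)\big)+i\kappa'(E^*)\,\partial_k^2E_n^+(k^*),
\end{gather*}
and define
\begin{align*}
\phi_*(\cdot,t,\eps)={}&\sqrt{2\pi\eps}\;P(E^*,\eps)\,e^{-(\alpha(E^*)+i\kappa(E^*))/\eps}\,e^{-i\theta(E^*)}\,|\partial_kE_n^+(k^*)|\,\varphi_n^+(E^*)\\
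&\times\mathcal F_\eps\big(e^{-itE_n^+/\eps}\,e^{-\Lambda/\eps}\,\chi\big).
\end{align*}
Then there are $\eps_0(\delta),C(\delta)>0$ such that, for $0<\eps<\eps_0(\delta)$,
\[
\|\phi_n(\cdot,t,\eps)-\phi_*(\cdot,t,\eps)\|_{L^2(\R)}\le C(\delta)\Big(\eps^{5/4}e^{-\alpha(E^*)/\eps}+|t|^{-1/2}\Big)
\]
whenever $t\,\partial_kE_n^+(k^*)<0$. For $t$ of the opposite sign, $\|\phi_n(\cdot,t,\eps)\|_{L^2(\R)}\le C(\delta)|t|^{-1/2}$.
\end{Th}

\noindent{\bf Remarks:}

\noindent i) In \cite{JM} the errors are $O(\eps^pe^{-\alpha(E^*)/\eps})$ and $O(|t|^{-\beta})$, with $p<5/4$ and $\beta<1/2$, and the uniqueness of $E^*$ is a hypothesis. Condition \eqref{init} is the standing assumption of Section 6 of that paper. The further conditions stated there, on the sign of $\partial_Ek_j^-$ and on the behaviour in the past, identify $\phi_j$ as an incoming wave. We do not need them.

\noindent ii) Two signs differ from the arXiv version of \cite{JM}. First, the exponent in Theorem \ref{t:stat} is $-i\int_\zeta k_j/\eps$. This agrees with \cite[Proposition 4.1]{J97} and \cite[Section 4.2]{JM}, but the opposite sign is printed in \cite[Section 6]{JM} and carried into $\alpha$ and $\kappa$. Second, the Jacobian $\partial_kE_n^+$ needs an absolute value, since $\mathcal F_\eps$ integrates in the direction of increasing $k$.

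\noindent iii) The loop $\zeta$ surrounds all the complex degeneracies between $\R$ and $U$. Those that do not involve the branch being continued are regular points of its eigenvalue and eigenprojector, and affect neither $S$ nor $\theta$. So $S$ and $\theta$ are the action and the angle $\theta_j(\zeta,E)$ of \cite{JM}, summed over the successive avoided crossings if $|n-j|>1$.

\noindent iv) The norm of $\phi_*$ is independent of $t$, and of order $\eps^{3/4}|P(E^*,\eps)|e^{-\alpha(E^*)/\eps}$.

\noindent v) The proofs apply unchanged to the other blocks $k_n^l\varphi_n$ of $\Phi_n$. This gives the same result for the $n$-th component of $(i\eps\partial_x)^l\phi$, $l<m$, with an extra factor $(k^*)^l$.

\section{Remaining proofs}\label{s:tech}

\subsection{Proof of Lemma \ref{l:real}}\label{p:real}
Consider a linear equation $f'=Tf$, and let $\partial$ be a derivative with respect to a parameter. Suppose that $\|T\|$ and $\|\partial T\|$ have a common majorant of integral $C$ over $\R$. Then the $p$-th term of the Dyson series, started at any point of $[-\infty,\infty]$, is at most $C^p/p!$, and its derivative is at most $pC^p/p!$. Hence the propagator extends to $x=\pm\infty$, is $C^1$ in the parameter, and is bounded together with its inverse and its derivative.

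By \eqref{pert}, $K$, $K'$ and $\partial_EK$ are $O(\jx^{-2-\nu})$. Taking $(T,\partial)=(K,\partial_E)$, we find that $W$, $W^{-1}$ and $\partial_EW$ are bounded. So $a$, $a'$ and $\partial_Ea$ are $O(\jx^{-2-\nu})$. Since $\Theta_l$ is real and $\partial_E\Theta_l=O(|x|)$, we get
\[
M=O(\jx^{-2-\nu}),\qquad \eps\partial_EM=O(\jx^{-1-\nu}).
\]
We may therefore take $(T,\partial)=(M,\eps\partial_E)$. This proves existence, uniqueness and (1). Point (2) follows by integrating $W'=KW$ and $c'=Mc$. For (3), an integration by parts gives
\[
c_n^+=\sum_{q\ne n}\int_\R a_{nq}c_q\,e^{i(\Theta_n-\Theta_q)/\eps}dx
=i\eps\sum_{q\ne n}\int_\R\Big(\frac{a_{nq}c_q}{k_n-k_q}\Big)'e^{i(\Theta_n-\Theta_q)/\eps}dx=O(\eps).
\]
\qed

\subsection{Proof of Lemma \ref{l:geo}}\label{p:geo}
In this proof no constant depends on $\delta$.

Let $l\ne j$. By \eqref{pert}, the functions $\sigma g_l'/w$ and $g_l^2$ extend continuously to the compact set $[-\infty,\infty]\times\Delta$. By \eqref{sign} and (H3), the second has no zero on the closed subset where the first is non-positive. So there are $\mu,b_0>0$ with
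\begin{equation}\label{convex}
\sigma g_l'+\mu wg_l^2\ge b_0w\qquad\text{on }\R\times\Delta,\quad l\ne j .
\end{equation}

Next, let $g=k_l^0-k_q^0$ be any difference with $l\ne q$. For $|\im z|\le Y/2$ we have $g''(z)=O(w(\re z))$, by \eqref{pert} if $|\re z|\ge L$ and by Cauchy's estimate otherwise. Thus, for $0\le y\le\min(1,Y/2)$,
\begin{equation}\label{taylor}
g(x+i\sigma y)=g(x)+i\sigma y\,g'(x)+O(y^2w(x)),
\end{equation}
where $g(x)$ and $g'(x)$ are real. By (AC), (H3) and compactness, $g^2+g'^2\ge b_1^2$ on $\R\times\Delta$ for some $b_1>0$. Hence \eqref{taylor} gives
\[
|g(x+i\sigma y)|\ge y\,(b_1-Cy).
\]
Applied to $g_l$, $l\neq j$, and combined with \eqref{convex}, it also gives
\begin{equation}\label{key0}
\begin{split}
\im\big[g_l(x+i\sigma y)\big(1+i\mu ywg_l(x)\big)\big]&=y\,(\sigma g_l'+\mu wg_l^2)(x)+O(y^2w)\\
&\ge yw\,(b_0-Cy).
\end{split}
\end{equation}
We fix $y_0\le\min(1,Y/2)$ with $Cy_0\le\min(b_0,b_1)/2$.

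Now let $y_1\in(0,y_0)$. The $k_l^0$ are uniformly separated on $U\times\Delta$, and $H$ converges uniformly as $\delta\to0$. For small $\delta$ there is thus exactly one eigenvalue $\tilde k_l$ near each $k_l^0$. It is analytic, and $\tilde k_l\to k_l^0$ uniformly. On the two real half-lines the $\tilde k_l$ are ordered like the $k_l^0$. This proves (1).

Since the limits at infinity are real, \eqref{pert} shows that $\im(\tilde k_l-k_l^0)/w=O(\jx^{-\nu})$, uniformly in $\delta$. So this quotient also tends to $0$ uniformly as $\delta\to0$. The imaginary part of $1+i\mu ywg_l$ is $O(w)$. Therefore the left-hand sides of \eqref{key} and \eqref{key0} differ by $o(1)\,w$, uniformly, and (2) holds for small $\delta$ with $b=b_0y_1/4$.
\qed

\subsection{Proof of Proposition \ref{p:scat}}\label{p:time}
Let $t\ne0$ and $\varrho=|t|+|x|$. Both $\phi_n$ and $\phi_n^{\rm free}$ have the form $\int_\Delta f e^{-i\vartheta/\eps}dE$, with $\vartheta=tE+\Theta_n$ and $\vartheta=tE+xk_n^+$ respectively. In both cases $|f|+|\eps\partial_Ef|\le C$, by Lemma \ref{l:real}(1) and (C1)--(C3), and $|\partial_E\vartheta-t|+|\partial_E^2\vartheta|\le C|x|$. If $|\partial_E\vartheta|$ is at least a fixed multiple of $\varrho$ on $\Delta$, then
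\begin{equation}\label{ibp}
\int_\Delta fe^{-i\vartheta/\eps}dE
=\Big[\frac{i\eps f}{\partial_E\vartheta}e^{-i\vartheta/\eps}\Big]_{\partial\Delta}
-\int_\Delta\partial_E\Big(\frac{i\eps f}{\partial_E\vartheta}\Big)e^{-i\vartheta/\eps}dE=O(1/\varrho).
\end{equation}
We claim that, for all $x$,
\begin{equation}\label{claim}
\phi_n-\mathbf 1_{x>0}\,\phi_n^{\rm free}=O(1/\varrho).
\end{equation}
If $v>0$ is small and $|x|\le v|t|$, then \eqref{ibp} applies to each of the two terms.

If $|x|\ge v|t|$, it suffices to bound the difference of the integrands by $C\jx^{-1}$. For $x<0$ this follows from $c_n=O(\jx^{-1})$, which holds because $c_n^-=0$. For $x>0$, replacing $c_n\varphi_n$ by $c_n^+\varphi_n^+$ costs $O(\jx^{-1})$, by Lemma \ref{l:real}(2). Replacing next $\Theta_n$ by $xk_n^++\omega$ costs $O(|c_n^+|\,\eps^{-1}\jx^{-1})=O(\jx^{-1})$, by \eqref{phase} and Lemma \ref{l:real}(3). This proves \eqref{claim}.

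Finally, on the half-line $\{x\,;\ tx\,\partial_Ek_n^+\ge0\}$ we have $|t+x\partial_Ek_n^+|=|t|+|x||\partial_Ek_n^+|$. So $\phi_n^{\rm free}=O(1/\varrho)$ there, by (GV) and \eqref{ibp}. This half-line is $x\le0$ if $t\,\partial_Ek_n^+<0$, and $x\ge0$ otherwise. Together with \eqref{claim}, this gives both estimates.
\qed

\subsection{Proof of Theorem \ref{t:main}}
We first locate the minimum of $\alpha$. The real parts of $\zeta$ do not contribute to $\im S$, so $\im S=-\im\int_{-L}^L\tilde k_j\,dz$, along a fixed path in $U$. On this path $\tilde k_j$ is a simple eigenvalue down to $\delta=0$. It therefore converges to $k_j^0$ together with its $E$-derivatives. By Cauchy's theorem the integral of $k_j^0$ can be taken along $[-L,L]$, so it is real. Hence $\alpha\to G$ in $C^2(\Delta)$ as $\delta\to0$.

By (C1), $G$ is uniformly convex near $E_0$ and bounded away from $0$ elsewhere. After decreasing $\delta_0$, the minimum point $E^*$ of $\alpha$ is thus unique, interior and non-degenerate. Moreover $\alpha(E^*)>0$, since $\im S>0$.

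The $L^2(\R)$ norm of $(|t|+|x|)^{-1}$ is $(2/|t|)^{1/2}$, and $\partial_kE_n^+$ has the sign of $\partial_Ek_n^+$. By Proposition \ref{p:scat}, it only remains to show that, for all $t$,
\begin{equation}\label{last}
\|\phi_n^{\rm free}-\phi_*\|_{L^2(\R)}\le C\eps^{5/4}e^{-\alpha(E^*)/\eps}.
\end{equation}
For $k\in k_n^+(\Delta)$, put
\begin{align*}
F(k)&=(\alpha+i\kappa)(E_n^+(k))-(\alpha+i\kappa)(E^*),\\
V(k)&=(Pe^{-i\theta}\varphi_n^+)(E_n^+(k))\,|\partial_kE_n^+(k)| .
\end{align*}
We insert Theorem \ref{t:stat} in \eqref{free} and take $k=k_n^+(E)$ as the variable. This gives
\[
\phi_n^{\rm free}-\phi_*=\sqrt{2\pi\eps}\;e^{-(\alpha+i\kappa)(E^*)/\eps}\,\mathcal F_\eps\big(e^{-itE_n^+/\eps}\chi\,r_\eps\big),
\]
where $r_\eps=(1+O(\eps))\,Ve^{-F/\eps}-V(k^*)\,e^{-\Lambda/\eps}$.

Let $\xi=k-k^*$. The function $V$ is bounded and Lipschitz, uniformly in $\eps$. The function $F$ is $C^3$, and $\Lambda$ is its second order Taylor polynomial at $k^*$, so $|F-\Lambda|\le C|\xi|^3$. Since the minimum of $\alpha$ is unique and non-degenerate, $\re F$ and $\re\Lambda$ are at least $b_2\xi^2$ on $k_n^+(\Delta)$, for some $b_2>0$. The inequality $|e^{-z}-e^{-z'}|\le|z-z'|\,e^{-\min(\re z,\re z')}$ now yields
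\[
|r_\eps(k)|\le C\big(\eps+|\xi|+|\xi|^3/\eps\big)\,e^{-b_2\xi^2/\eps}.
\]
Rescaling $\xi$ by $\sqrt\eps$, we find $\|\chi r_\eps\|_{L^2}=O(\eps^{3/4})$. Plancherel's formula then gives \eqref{last}.
\qed

\end{document}
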